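\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}^2}
\newcommand{\dS}{\mathbf{dS}^2}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\Fa}{\mathcal{F}_\alpha}
\newcommand{\Fb}{\mathcal{F}_\beta}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\za}{\mathsf{a}}
\newcommand{\zb}{\mathsf{b}}
\newcommand{\zc}{\mathsf{c}}
\newcommand{\zo}{\mathsf{o}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
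\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Three timelike lengths determine a de-Sitter torus]{Three timelike lengths determine a de-Sitter torus with one singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 57M50, 53C24, 53C22}
\keywords{Lorentzian surfaces, singular de-Sitter tori, marked length spectrum}

\begin{document}

\begin{abstract}
We prove that a de-Sitter torus with one singularity is determined by the lengths of any three pairwise non-proportional timelike homotopy classes, or by its area and any two of these lengths, and we find exactly which values occur. No assumption on the lightlike foliations is needed, because we show that such a torus is always class A. Both results fail with two or more singularities: for any choice of positive angles, there are tori which are not class A, and continuous families of class A tori sharing their whole timelike marked length spectrum.
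\end{abstract}

\maketitle

\section{Introduction}

A torus carries no smooth Lorentzian metric of curvature $1$, but it carries many once the conical singularities of \cite{BBS11} are allowed. These \emph{singular de-Sitter tori} were introduced by Mion-Mouton in \cite{MM24}. In \cite{MM26} he defined their timelike marked length spectrum and obtained the first rigidity theorem for it. It says that two structures are isotopic if they give the same lengths to two timelike homotopy classes, under four assumptions: the structures are \emph{class A}, they have the \emph{same area}, the two classes have \emph{intersection number one}, and there is a \emph{single singularity}.

In this paper we settle the role of each assumption. The first is automatic, the second can be traded for any third length, the third is unnecessary, and without the fourth even the full spectrum is not rigid.

\subsection{Lightlike foliations and the class A condition}
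Each of the two lightlike foliations $\Fa,\Fb$ of a singular de-Sitter torus has an asymptotic line in $\mathrm H_1(\T,\R)$. The torus is \emph{class A} if the two lines are distinct. Whether any other singular de-Sitter torus exists is asked in the introduction of \cite{MM24}, and again for one singularity in \cite[\S 2.2]{MM26}. The answer depends on the number of singularities.

\begin{theoremintro}\label{thm-classA}
Every de-Sitter torus with a single singularity is class A. For any $n\geq2$ and $\theta_1,\dots,\theta_n>0$, there is a de-Sitter torus with $n$ singularities of angles $\theta_1,\dots,\theta_n$ which is not class A.
\end{theoremintro}

The class A component described in \cite[Theorem E]{MM24} is therefore the whole deformation space.

\subsection{Timelike lengths as global coordinates}
Our structures are oriented and time-oriented. For $\zc\in\pi_1(\T)=\Z^2$, let $\LL^g(\zc)$ be the supremum of the lengths of the closed future causal curves of $g$ in the class $\zc$, or $0$ if there are none. We call $\LL^g$ the \emph{timelike marked length spectrum} of $g$. A class $\zc$ is \emph{future timelike} if $\LL^g(\zc)>0$, and both $\zc$ and $-\zc$ are then said to be \emph{timelike of length} $\LL^g(\zc)$.

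With one singularity, the length of a primitive timelike class is that of its unique simple closed timelike geodesic (Proposition \ref{prop-maximizers}). On the open cone bounded by the asymptotic lines, $\LL^g$ is the spectrum of \cite{MM26}. Our definition is slightly wider, since classes on the boundary of this cone may be timelike too.

Let $\Def$ be the set of de-Sitter structures on $\T$, \emph{of arbitrary area}, whose only singularity is the origin $\zo$, up to isotopy fixing $\zo$. Let $\Def(\za,\zc)$ be the subset where $\za$ and $\zc$ are future timelike, and write $\LL_\zc(g)=\LL^g(\zc)$. When $\za$ and $\zc$ are not proportional, traces of the holonomy identify $\Def(\za,\zc)$ with an open subset of $\R^3$ (Proposition \ref{prop-chain}). Here is our main result.

\begin{theoremintro}\label{thm-main}
Let $\za,\zc\in\pi_1(\T)$ be any two non-proportional classes.
\begin{enumerate}
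\item The map $\Area\times\LL_\za\times\LL_\zc\colon\Def(\za,\zc)\to(\R_+^*)^3$ is a real-analytic diffeomorphism.
\item For any class $\zb=s\za+s'\zc$ with $s,s'>0$, the map
\[
\LL_\za\times\LL_\zb\times\LL_\zc\colon\Def(\za,\zc)\to
\bigl\{(l_\za,l_\zb,l_\zc)\in(\R_+^*)^3 \bigm| l_\zb>s\,l_\za+s'l_\zc\bigr\}
\]
is a real-analytic diffeomorphism.
\end{enumerate}
\end{theoremintro}

The injectivity in (1) for classes of intersection number one is \cite[Theorem B]{MM26}. The surjectivity in (1) shows that neither two lengths, nor one length and the area, can determine a structure. The number three is thus optimal in the next statement.

\begin{corollaryintro}\label{cor-three}
Let $g_1,g_2$ be de-Sitter structures on $\T$ with a single singularity. If three pairwise non-proportional classes are timelike for both and have the same lengths for both, then the metrics $g_1$ and $g_2$ are isotopic.
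\end{corollaryintro}

\subsection{Flexibility with several singularities}
The case of several singularities is left open in \cite[\S 1.5]{MM26}. One could expect that more lengths would suffice there. This is not so.

\begin{theoremintro}\label{thm-flexible}
Let $n\geq2$ and $\theta_1,\dots,\theta_n>0$. There is an $(n-1)$-parameter family of pairwise non-isotopic class A de-Sitter structures on $\T$, with $n$ singularities of angles $\theta_1,\dots,\theta_n$, which all have the same timelike marked length spectrum. This is also the spectrum of a structure of the same area with a single singularity.

If $\theta_1$ is large enough in terms of $\theta_2,\dots,\theta_n$, all these structures moreover coincide outside a disc which meets none of their closed timelike geodesics.
\end{theoremintro}

By the last assertion, rigidity is not restored by recording all closed timelike geodesics, even with their homotopy classes in the complement of the singularities. The spectrum $\LL^g$ is not rigid in variable positive curvature either (Remark \ref{rem-variable}).

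\subsection{Methods and perspectives}
As in \cite[\S 4]{MM26}, we cut a torus into a rectangle with two timelike and two lightlike edges. We compute this rectangle and its holonomy explicitly, and then work with traces of simple curves, in the manner of Bowditch \cite{Bow98} and Goldman \cite{Gol03}. Character varieties were related to circle maps with breaks, such as the return maps of our foliations, by Ghazouani and Khanin \cite{GK19}.

The first half of Theorem \ref{thm-main} rests on a Lorentzian form of Wolpert's cosine formula \cite{Wol81,Gol86}. The cosines become hyperbolic cosines, so that lengths are monotone along twists. The second half rests on a convexity property of the differentials of the lengths. For hyperbolic tori such a property is due to Charette, Drumm and Goldman \cite{CDG16} and to Gu\'eritaud \cite{Gue15}, and the deformation on which we test it appears in \cite[\S 3]{Gue15}. For smooth metrics, the class A condition and the function $\LL^g$ (the stable time separation) were studied by Suhr \cite{Suh11,Suh13}.

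\begin{remark}\label{rem-amend}
We use no result of \cite{MM26}, because two points of that paper need care. First, its Proposition A asserts uniqueness among all closed geodesics of a timelike class. The proof assumes that two geodesics of a cone meet at most once, which fails for timelike geodesics passing on either side of the apex. We prove uniqueness among simple geodesics and among maximizing ones, which is enough to define the spectrum. Second, for a class in the open cone of a torus of area $\theta$, the length coordinate of \cite[Theorem C]{MM26} ranges over $(\theta/2,+\infty)$ rather than $\R_+^*$, see Corollary \ref{cor-threshold}.
\end{remark}

The tori of Theorem \ref{thm-flexible} have closed lightlike leaves. We do not know whether rigidity holds for several singularities when the lightlike foliations are minimal.

\subsection{Organization of the paper}
Section \ref{sec-tori} fixes conventions and proves the first half of Theorem \ref{thm-classA}. Section \ref{sec-geodesics} deals with maximizing geodesics. Section \ref{sec-coordinates} describes $\Def(\za,\zc)$ by traces and completes the proof of Theorem \ref{thm-classA}. Theorem \ref{thm-main} and Corollary \ref{cor-three} are proved in Section \ref{sec-rigidity}, and Theorem \ref{thm-flexible} in Section \ref{sec-flexible}.

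\section{Singular de-Sitter tori and their lightlike foliations}\label{sec-tori}

\subsection{De-Sitter space}\label{subsec-dS}
Endow $\mathfrak{sl}_2(\R)$ with the form $\langle X,Y\rangle=\frac12\tr(XY)$, and let $\dS=\{\langle X,X\rangle=1\}$. The group $\PSL$ acts by conjugation, simply transitively on future unit timelike vectors. We use the Eddington--Finkelstein chart
\[
X(v,r)=\begin{pmatrix}-r&(1+r)e^{v}\\(1-r)e^{-v}&r\end{pmatrix},\qquad (v,r)\in\R^2,
\]
in which the metric is $(r^2-1)\,dv^2-2\,dv\,dr$ and the area form is $dv\wedge dr$. The lightlike fields
\[
e_\alpha=\partial_r,\qquad e_\beta=\partial_v+\tfrac12(r^2-1)\partial_r
\]
are future-directed and orient $\Fa$ and $\Fb$.\footnote{In \cite{MM24,MM26}, $\Fa$ has the opposite orientation.} Future timelike vectors point to the right of $e_\alpha$ and to the left of $e_\beta$.

The $\alpha$-leaves and $\beta$-leaves are the level sets of the eigenlines of $X$ for the eigenvalues $1$ and $-1$. Isometries thus act on both leaf spaces by the same homography. In the chart, the $\alpha$-leaves are the full lines $\{v=\text{const}\}$, and the homography acts on $e^v$. Since it preserves the area, an isometry is affine in $r$ on each $\alpha$-leaf, and its \emph{slope} is the inverse of its derivative in $v$. A boost of angle $\phi$ has slope $e^{\pm\phi}$ on the leaf of its center.

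Timelike geodesics are branches of hyperbolas in linear planes, so two distinct ones meet at most once. The curve $\gamma_0(v)=X(v,0)$ is a unit speed timelike geodesic. With $H=\diag(1,-1)$, the matrix $D_t=\exp(tH/2)$ acts by $v\mapsto v+t$. Conjugating $D_l$ by a boost, we see that the translation of length $l$ along a future timelike geodesic crossing $\gamma_0$ at an angle $\phi$ has a lift to $\SL$ with diagonal entries
\begin{equation}\label{eq-diagonal}
\cosh\tfrac l2+\sinh\tfrac l2\cosh\phi\quad\text{and}\quad\cosh\tfrac l2-\sinh\tfrac l2\cosh\phi .
\end{equation}

\subsection{Singularities}\label{subsec-sing}
A singular de-Sitter surface is locally modelled on $(\PSL,\dS)$ outside finitely many points. The model of a singularity of angle $\theta>0$ is obtained by removing a future timelike sector of angle $\theta$ and gluing its sides by a boost. Closed geodesics avoid the singularities by definition. We use the following facts from \cite[\S 3]{MM24}.
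\begin{itemize}
\item A singularity is equivalently obtained by gluing two regular half-discs along a lightlike leaf, by a homeomorphism which is affine on each side of one point. Up to a sign fixed by the orientations, the angle is the logarithm of the ratio of the two slopes.
\item The lightlike foliations extend to transverse topological foliations, whose return maps are piecewise smooth diffeomorphisms.
\item (Gau{\ss}--Bonnet.) The area of a compact surface with empty or timelike geodesic boundary is the sum of the angles of its singularities.
\end{itemize}
In particular a single singularity has a positive angle, equal to the area. All angles are positive in this paper.

A broken future timelike geodesic through a singularity of angle $\theta$ has two sides, each of which develops in $\dS$. Let $\tau_l$ be the signed angle by which it turns to the left in the development of its left side, and define $\tau_r$ symmetrically. By construction of the model,
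\begin{equation}\label{eq-turning}
\tau_l+\tau_r=\theta .
\end{equation}

\subsection{Asymptotic lines and the future cone}\label{subsec-cone}
We recall some classical facts on an oriented foliation $\mathcal F$ of $\T$, see \cite{HH86} and \cite[\S 5.2]{MM24}. Its asymptotic line $A(\mathcal F)$ is rational if and only if there is a closed leaf, and is then spanned by the class of each closed leaf. The union of the closed leaves is compact. A half-leaf which stays in a compact annulus accumulates on a closed leaf (Poincar\'e--Bendixson). If $\mathcal F$ has no Reeb component, it is a suspension, and its lifted leaves lie at bounded Hausdorff distance from translates of $A(\mathcal F)$. Finally, a closed transversal meets a closed leaf always with the same sign, so they are disjoint if their classes are proportional.

Let $g$ be class A. A Reeb component of one lightlike foliation would trap a half-leaf of the other, and hence contain one of its closed leaves. So both foliations are suspensions. In the universal cover each $\alpha$-leaf then meets each $\beta$-leaf, and only once by Poincar\'e--Bendixson. This gives global \emph{lightlike coordinates} on the universal cover, in which future causal curves are the continuous curves along which both coordinates are non-decreasing.

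The future of a point is a quadrant in these coordinates. It lies at bounded distance from a translate of a salient open cone $\CC^g_+\subset\mathrm H_1(\T,\R)$, whose left edge is in $A(\Fa)$ and whose right edge is in $A(\Fb)$. Hence closed future causal curves have non-zero classes in the closure of $\CC^g_+$, and every class in $\CC^g_+$ has a future timelike multiple.

\subsection{Tori with one singularity are class A}
Consider a compact annulus bounded by two closed lightlike leaves. A boundary leaf $\delta$ is an \emph{entrance} or an \emph{exit} according to the way future timelike curves cross it. Let $\mu(\delta)$ be the logarithm of the derivative at $\delta$ of the future return map of its foliation, computed inside the annulus.

\begin{lemma}\label{lem-stokes}
If the annulus $M$ has no singularity in its interior, then $|\mu|$ takes the same value on both boundary leaves, and
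\[
\Area(M)=\sum_{\delta\text{ exit}}\mu(\delta)-\sum_{\delta\text{ entrance}}\mu(\delta).
\]
\end{lemma}

\begin{proof}
Each side of a lightlike leaf through a singularity is regular, so $M$ is a regular de-Sitter surface with boundary. Both return maps are germs, at a fixed point, of the homography generating the holonomy of $M$ or of its inverse. This gives the first claim.

Choose on $M$ future fields $e_\alpha,e_\beta$ tangent to the foliations, with scalar product $-1$. Write $\nabla e_\alpha=\omega\otimes e_\alpha$, so that $\nabla e_\beta=-\omega\otimes e_\beta$ and
\[
[e_\alpha,e_\beta]=-\omega(e_\alpha)e_\beta-\omega(e_\beta)e_\alpha .
\]
This identity shows that $\mu(\delta)=\int_\delta\omega$ for an $\alpha$-leaf and $\mu(\delta)=-\int_\delta\omega$ for a $\beta$-leaf. The form $d\omega$ does not depend on the choice of the fields. Those of Paragraph \ref{subsec-dS} give $\omega=-r\,dv$, so $d\omega$ is the area form. The future orientation is the boundary orientation for an $\alpha$-leaf exactly when it is an exit, and for a $\beta$-leaf exactly when it is an entrance. We conclude by Stokes' formula.
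\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm-classA}]
Assume that there is one singularity and that $A(\Fa)=A(\Fb)$.

Suppose this line is irrational. Both foliations are then suspensions. By Denjoy's theorem for diffeomorphisms with breaks \cite[Chapter VI]{Her79}, we may assume after a homeomorphism that the lift of $\Fa$ consists of the level sets of a linear form. This form is strictly monotone along lifted $\beta$-leaves, hence unbounded along them by compactness of $\T$. But these leaves stay at bounded distance from its kernel, a contradiction.

The line is thus rational. The closed $\alpha$-leaves and the closed $\beta$-leaves form two disjoint non-empty compact unions of parallel circles. Call \emph{mixed} a complementary annulus of their union which is bounded by one leaf of each foliation. There are finitely many mixed annuli. They are separated by compact \emph{blocks}, each an annulus or a single leaf, which contain closed leaves of only one foliation. These foliations alternate, so blocks and mixed annuli are equal in number, and this number is even and non-zero. By Poincar\'e--Bendixson for the other foliation, a block is entered on one side and exited on the other.

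Let $\delta,\delta'$ bound a mixed annulus. If $\delta'$ is an entrance, the leaves entering through it must spiral to $\delta$ in the future, so $\mu(\delta)\leq0$. If $\delta'$ is an exit, then likewise $\mu(\delta)\geq0$. There are therefore three kinds of mixed annuli:
\begin{itemize}
\item \emph{sources}, with two exits, on which $\mu\geq0$;
\item \emph{sinks}, with two entrances, on which $\mu\leq0$;
\item \emph{passages}, with $\mu\geq0$ on the entrance and $\mu\leq0$ on the exit.
\end{itemize}
By Lemma \ref{lem-stokes}, a passage contains the singularity in its interior, so there is at most one. Sources and sinks alternate around the torus, so the number of passages is even. Hence there is none, and each block is entered from a source and exited into a sink.

Take a block which does not contain the singularity. On its boundary leaves, $\mu$ is the same from both sides. It is non-negative on the entrance and non-positive on the exit. By Lemma \ref{lem-stokes} the block cannot be an annulus, so it is a single leaf with $\mu=0$. The adjacent source or the adjacent sink has no singularity in its interior. By Lemma \ref{lem-stokes} its area is zero, a contradiction.
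\end{proof}

\section{Maximizing closed timelike geodesics}\label{sec-geodesics}

For classes in the open cone, the existence statement below is due to Mion-Mouton \cite[Appendix A]{MM24}. We recall the argument because we also need boundary classes. The cut-and-paste arguments are those of Morse and Hedlund, see \cite{Ban88}. We write $\za\wedge\zc$ for the algebraic intersection number, which is positive when $\zc$ points to the left of $\za$.

\begin{proposition}\label{prop-maximizers}
Let $g$ be a class A structure whose singularities have positive angles.
\begin{enumerate}
\item If $\zc$ is future timelike, then $\LL^g(\zc)$ is attained. Every maximizer is a closed timelike geodesic, which is simple if $\zc$ is primitive.
\item $\LL^g(m\zc)=m\LL^g(\zc)$ for $m\geq1$. If $\za,\zc$ are future timelike and non-proportional, and $\zb=s\za+s'\zc$ with $s,s'>0$, then $\LL^g(\zb)\geq s\LL^g(\za)+s'\LL^g(\zc)$.
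\item If $g$ has one singularity, a primitive future timelike class $\zc$ contains a unique simple closed timelike geodesic $\gamma_\zc$. For $\za\neq\zc$, the geodesics $\gamma_\za$ and $\gamma_\zc$ cross exactly $|\za\wedge\zc|$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The closed causal curves in $\zc$ lift to monotone curves in a fixed compact lightlike rectangle, and these form a compact family. Length is locally bounded and upper semi-continuous on regular surfaces \cite{BEE96}. This persists here, because a small lightlike rectangle around a singularity consists of two regular halves, and meets a causal curve in one arc of uniformly small length. So there is a maximizer $\gamma$.

Outside the singularities, $\gamma$ is an unbroken geodesic. Suppose it meets a singularity. Since its length is positive, at some passage one of its two germs is timelike. Then $\gamma$ turns strictly towards one of its sides in the development of that side. This follows from \eqref{eq-turning} if both germs are timelike, and is clear if one is lightlike. Cutting this corner increases the length, by the reverse triangle inequality. Hence $\gamma$ is a closed timelike geodesic.

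Let $\zc$ be primitive. The lifts of $\gamma$ to the plane are embedded $\zc$-invariant lines. If $\gamma$ is not simple, two of them cross at a point $p$. Their images in $\R^2/\Z\zc$ have algebraic intersection number zero, so the lines cross again at a point $q$ causally between $p$ and $p+\zc$. Exchanging the arcs from $p$ to $q$ gives two closed causal curves in $\zc$, with corners, of total length $2\LL^g(\zc)$. This is impossible.

(2) We may assume $\zc$ primitive in the first claim. A closed future causal curve in $m\zc$, $m\geq2$, lifts to a non-simple closed curve of $\R^2/\Z\zc$. It thus splits into two closed future causal curves, whose classes are positive multiples of $\zc$ by Paragraph \ref{subsec-cone}. Induction gives $\LL^g(m\zc)\leq m\LL^g(\zc)$, and the converse is clear. For the second claim, curves in $\za$ and $\zc$ intersect, so their multiples can be concatenated.

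(3) Two transverse simple closed timelike geodesics bound no bigon in $\T\setminus\{\zo\}$, as its sides would develop into distinct timelike geodesics meeting twice. They are thus in minimal position in the once-punctured torus, and cross $|\za\wedge\zc|$ times \cite[Chapter 1]{FM12}. Two distinct ones in the same class would be disjoint and bound an annulus without singularity, contradicting Gau{\ss}--Bonnet.
\end{proof}

\section{Trace coordinates on the deformation space}\label{sec-coordinates}

\subsection{Annuli with one singularity}

\begin{lemma}\label{lem-annulus}
Let $\theta,l>0$. Up to isomorphism, there is a unique de-Sitter annulus $\mathcal A_{\theta,l}$ of area $\theta$, with one singularity, bounded by two closed timelike geodesics of length $l$, in which every $\alpha$-leaf joins the two boundary components. It contains a closed $\beta$-leaf if and only if $l\leq\theta/2$.
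\end{lemma}

\begin{proof}
Put $L=l/2$. We say that the $\alpha$-leaves go from the \emph{near} boundary to the \emph{far} one. Cut such an annulus along the $\alpha$-leaf of the singularity, and develop the resulting rectangle so that its near edge is $\gamma_0([-L,L])$. Its $\alpha$-leaves develop injectively into distinct lines $\{v=\text{const}\}$. The rectangle is therefore embedded as
\[
\mathcal R=\{|v|\leq L,\ 0\leq r\leq\rho(v)\}.
\]
Its far edge is $B_0\gamma_0([-L,L])$ for a unique $B_0\in\PSL$, and the homography $B_0$ fixes $e^{L}$ and $e^{-L}$. Hence, for some $\sigma\in\R$,
\[
B_0=\begin{pmatrix}P_0&-k\\k&Q_0\end{pmatrix},\qquad
(P_0,Q_0,k)=\frac{\bigl(\sinh(L+\sigma),\ \sinh(L-\sigma),\ \sinh\sigma\bigr)}{\sinh L}.
\]
Note that $ke^{\pm L}+Q_0=e^{\pm\sigma}$. The point $B_0\gamma_0(w)$ has coordinates
\begin{equation}\label{eq-far}
e^v=\frac{P_0e^w-k}{ke^w+Q_0},\qquad \rho=k(P_0e^w+Q_0e^{-w}).
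\end{equation}
In particular $\rho(\pm L)=2ke^{\pm\sigma}\cosh L$. Since $P_0e^w+Q_0e^{-w}$ is positive at $\pm L$, it is positive in between. So $\rho>0$ on $[-L,L]$ if and only if $\sigma>0$. The function
\[
N=\frac{dw}{dv}=e^{v-w}(ke^w+Q_0)^2=kP_0e^w-kQ_0e^{-w}+P_0Q_0-k^2
\]
satisfies $dN/dw=\rho$ and $N(\pm L)=e^{\pm2\sigma}$. The area of $\mathcal R$ is then $\int\rho\,dv=\int dN/N=4\sigma$. Thus $\sigma=\theta/4$, which determines $\mathcal R$.

The boundary geodesics are unbroken. So the edge $\{v=-L\}$ is glued to $\{v=L\}$ by $D_l$ before the singularity, and by $B_0D_lB_0^{-1}$ after it. The first map is $r\mapsto r$. The second has slope $N(L)/N(-L)=e^\theta$ and sends $\rho(-L)$ to $\rho(L)$. They agree only at
\begin{equation}\label{eq-r0}
r_0=\frac{\rho(-L)}{1+e^{-2\sigma}}=\frac{\tanh(\theta/4)}{\tanh(l/2)}\in\bigl(0,\rho(-L)\bigr).
\end{equation}
The gluing must therefore be $(-L,r)\sim(L,f_0(r))$, with
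\begin{equation}\label{eq-gluing}
f_0(r)=r+(e^\theta-1)\max(r-r_0,0).
\end{equation}
This proves uniqueness. Conversely these formulas define an annulus as required, whose singularity has angle $\theta$ by Gau{\ss}--Bonnet.

The $\beta$-leaves solve $dr/dv=(r^2-1)/2$. If $l\leq\theta/2$, then $Q_0\leq0$, so $\rho$ is increasing and $\rho>r_0\geq1$. Hence $\{r=1\}$ is a closed $\beta$-leaf. Conversely, a closed $\beta$-leaf is simple and essential, so it crosses the singular $\alpha$-leaf exactly once. Reversing time exchanges the near and far boundaries and, by uniqueness, gives the same annulus. We may thus assume that the crossing has $r\leq r_0$. The leaf then joins $(-L,r)$ to $(L,r)$ in $\mathcal R$, which forces $r=1$. So $r_0\geq1$, that is $l\leq\theta/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-classA}]
Take $0<l\leq\min_i\theta_i/2$. Reverse the orientation of $\mathcal A_{\theta_1,l}$ while keeping its time-orientation, so that its closed leaf becomes an $\alpha$-leaf. Glue it cyclically to $\mathcal A_{\theta_2,l},\dots,\mathcal A_{\theta_n,l}$ along the geodesic boundaries, respecting orientations and time-orientations. The resulting torus has a closed $\alpha$-leaf parallel to a closed $\beta$-leaf.
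\end{proof}

\subsection{Twists and holonomy}\label{subsec-twist}
Fix a basis $(\za,\zb)$ of $\pi_1(\T)$ with $\za\wedge\zb=1$. Parametrize the near and far boundaries of $\mathcal A_{\theta,l}$ by $\R/l\Z$ through $\gamma_0$ and $B_0\gamma_0$. For $t\in\R$, glue the near point of parameter $v$ to the far point of parameter $v+t$. Mark the resulting torus as follows: $\za$ is the class of the glued geodesic, and $\zb$ is the class of the path which crosses $\mathcal R$ from $\gamma_0(0)$ to $B_0\gamma_0(0)$ and then follows the far boundary for a time $t$. This defines $g(\theta,l,t)\in\Def$. The holonomies of these two loops are
\begin{equation}\label{eq-holonomy}
D_l\qquad\text{and}\qquad B_0D_t .
\end{equation}

Let $\Def_\alpha(\za)\subset\Def$ be the set where $\za$ is future timelike and not in $A(\Fa)$. For such a structure, every $\alpha$-half-leaf meets $\gamma_\za$ by Poincar\'e--Bendixson. Cutting along $\gamma_\za$ and applying Lemma \ref{lem-annulus}, we see that $\Def_\alpha(\za)$ consists exactly of the structures $g(\theta,l,t)$. Here $\theta$ is the area and $l=\LL_\za$, by Proposition \ref{prop-maximizers}. Since $A(\Fa)$ carries the left edge of the future cone, $\Def(\za,\zc)\subset\Def_\alpha(\za)$ whenever $\za\wedge\zc>0$.

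\begin{corollary}\label{cor-threshold}
Let $g\in\Def$ have area $\theta$. A primitive future timelike class $\za$ lies in the open cone $\CC^g_+$ if and only if $\LL^g(\za)>\theta/2$.
\end{corollary}

\begin{proof}
Reversing the orientation if needed, we may assume $\za\notin A(\Fa)$. Then $\za\notin\CC^g_+$ if and only if some closed $\beta$-leaf is disjoint from $\gamma_\za$, and Lemma \ref{lem-annulus} applies.
\end{proof}

We now recall the trace calculus of the free group $\pi_1(\T\setminus\{\zo\})$, see \cite{Bow98,Gol03}. A primitive class $\zc$ determines a conjugacy class of simple loops, hence a function $x_\zc=x_{-\zc}$ on the space $\mathcal X$ of real $\mathrm{SL}_2$-characters. For every basis $(\za,\zb)$, the functions $(x_\za,x_\zb,x_{\za+\zb})$ identify $\mathcal X$ with $\R^3$, and all the $x_\zc$ are polynomials in them. One has $x_{\za+\zb}+x_{\za-\zb}=x_\za x_\zb$. The trace of the commutator,
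\[
\kappa=x_\za^2+x_\zb^2+x_{\za+\zb}^2-x_\za x_\zb x_{\za+\zb}-2,
\]
does not depend on the basis. It follows that
\begin{equation}\label{eq-discriminant}
(x_{\za+\zb}-x_{\za-\zb})^2=(x_\za^2-4)(x_\zb^2-4)+4(\kappa-2).
\end{equation}
On $\{x_\za>2\}$ we use the coordinates $(\lambda,P,Q)$, with $\lambda>1$, defined by
\begin{equation}\label{eq-PQ}
x_\za=\lambda+\lambda^{-1},\qquad x_{\zb+m\za}=P\lambda^m+Q\lambda^{-m}\quad(m\in\Z).
\end{equation}
In these coordinates \eqref{eq-discriminant} reads
\begin{equation}\label{eq-kappa}
\kappa-2=(1-PQ)(x_\za^2-4).
\end{equation}
For the lift \eqref{eq-holonomy} of the holonomy of $g(\theta,l,t)$, the numbers $P,Q$ are the diagonal entries of $B_0D_t$. Thus
\begin{equation}\label{eq-dictionary}
\lambda=e^{l/2},\quad P=P_0e^{t/2}>0,\quad PQ=1-k^2,\quad k=\frac{\sinh(\theta/4)}{\sinh(l/2)},\quad\kappa=2\cosh\frac\theta2 .
\end{equation}
The other lift with $x_\za>0$ has $P<0$. Therefore \emph{a point of $\Def_\alpha(\za)$ is determined by the character of any lift of its holonomy}.

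\subsection{Structures with two given timelike classes}
For a basis $(\za,\zb)$, set
\[
\Omega(\za,\zb)=\Omega(\zb,\za)=\{x_\za>2,\ x_\zb>2,\ x_{\za+\zb}>x_{\za-\zb},\ \kappa>2\}\subset\mathcal X .
\]
In the coordinates \eqref{eq-PQ} this is the set $\{P+Q>2,\ P>Q,\ PQ<1\}$. Equivalently, $PQ=1-k^2$ with $k>0$, and $P>1+k$.

\begin{lemma}\label{lem-basis}
Let $\za\wedge\zb=1$. The character of the lift of the holonomy with $x_\za,x_\zb>0$ defines a bijection from $\Def(\za,\zb)$ to $\Omega(\za,\zb)$.
\end{lemma}

\begin{proof}
By \eqref{eq-dictionary}, we have to show that $\zb$ is future timelike for $g(\theta,l,t)$ if and only if $P>1+k$.

If $\zb$ is future timelike, then $\gamma_\zb$ crosses $\gamma_\za$ once. Computing the holonomy at the crossing point shows that $(P,Q)$ is, up to a global sign, the pair \eqref{eq-diagonal} for the length $\LL_\zb$. The sign is $+$ since $P>0$. So $P+Q>2$ and $P>Q$.

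Conversely, the $\alpha$-leaf of $\gamma_0(v)$ reaches the far edge of $\mathcal R$ at the parameter $w$ given by \eqref{eq-far}. If $w<v+t$, we continue along the far boundary up to the parameter $v+t$. This gives a closed future causal curve of positive length in $\zb$. So $\zb$ is future timelike for all $t>t_0\coloneqq\min_{[-L,L]}(w-v)$.

As $N(-L)<1<N(L)$, this minimum is attained at an interior point. There $N=1$, that is $e^{-t_0/2}(ke^w+Q_0)=1$, and hence $B_0D_{t_0}$ fixes the vector $(e^v,1)$. At $t=t_0$ we thus have $P+Q=2$ and $Q=1-ke^{v+t_0/2}<1$, so $P=1+k$. Since $P$ increases with $t$, the lemma follows.
\end{proof}

Let now $\za,\zc$ be primitive with $\za\wedge\zc>0$. A \emph{chain} from $\za$ to $\zc$ is a sequence $\za=\zc_0,\zc_1,\dots,\zc_d=\zc$ of classes in the cone $\R_+\za+\R_+\zc$ such that $\zc_j\wedge\zc_{j+1}=1$. Chains exist: take the lattice points on the compact edges of the convex hull of the non-zero lattice points of the cone. By concatenation, a chain can be made to pass through any given primitive class of the cone. For $0<j<d$ we have
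\[
\zc_{j-1}+\zc_{j+1}=m_j\zc_j,\qquad m_j\geq1 .
\]
Write $x_j=x_{\zc_j}$ and $l_j=\LL_{\zc_j}$. If $(\lambda,P,Q)$ are the coordinates \eqref{eq-PQ} of the basis $(\zc_j,\zc_{j+1})$, those of the basis $(\zc_j,\zc_{j-1})$ are $(\lambda,P',Q')$, with
\begin{equation}\label{eq-transition}
P'=Q\lambda^{m_j},\qquad Q'=P\lambda^{-m_j}.
\end{equation}

\begin{proposition}\label{prop-chain}
The holonomy of a point of $\Def(\za,\zc)$ has a unique lift for which all the $x_j$ are positive. Its character defines a bijection from $\Def(\za,\zc)$ to the open set $\Omega=\bigcap_{j<d}\Omega(\zc_j,\zc_{j+1})$. On this set $x_j=2\cosh(l_j/2)$, and $l_j>\theta/2$ for $0<j<d$, where $\theta$ is the area.
\end{proposition}

\begin{proof}
Let $g\in\Def(\za,\zc)$. All the $\zc_j$ are future timelike by Proposition \ref{prop-maximizers}(2), and $|x_j|=2\cosh(l_j/2)$. For $0<j<d$ the class $\zc_j$ lies in $\CC^g_+$, so $l_j>\theta/2$ by Corollary \ref{cor-threshold}. By \eqref{eq-dictionary}, the lift with $x_j,x_{j+1}>0$ then has $P,Q>0$. By \eqref{eq-transition} it also has $x_{j-1}=P'+Q'>0$. The lifts given by Lemma \ref{lem-basis} for consecutive bases thus coincide, and their character is in $\Omega$. It determines $g$ by the same lemma.

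Conversely let $\chi\in\Omega$, and let $g_j\in\Def(\zc_j,\zc_{j+1})$ be the structure with character $\chi$. For $0<j<d$ we have $P>1$ and $P'>1$, hence $PQ>0$. By \eqref{eq-kappa} this says that $\zc_j$ has length greater than half the area in $g_{j-1}$. So $g_{j-1}\in\Def_\alpha(\zc_j)$ by Corollary \ref{cor-threshold}. The structure $g_j$ belongs to the same set and has the same character, so $g_{j-1}=g_j$. The common value of the $g_j$ lies in $\Def(\za,\zc)$.
\end{proof}

\section{Rigidity of two and three timelike lengths}\label{sec-rigidity}

\subsection{Lengths are monotone along twists}
The volume form $\mathrm{vol}=dx_\za\wedge dx_\zb\wedge dx_{\za+\zb}$ is unchanged when $(\za,\zb)$ is replaced by $(\za,\za+\zb)$ or by $(\zb,-\za)$. It is therefore the same for all bases with $\za\wedge\zb=1$. Define a bracket on $\mathcal X$ by $df\wedge dh\wedge d\kappa=\{f,h\}\,\mathrm{vol}$.

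\begin{lemma}\label{lem-twist}
Let $\za,\zc$ be primitive with $q=\za\wedge\zc>0$. At any point $g(\theta,l,t)$ of $\Def(\za,\zc)\simeq\Omega$,
\[
\frac{\partial\LL_\zc}{\partial t}=\sum_{p\in\gamma_\za\cap\gamma_\zc}\cosh\phi_p\ \geq\ q,
\]
where $\phi_p$ is the angle of the two geodesics at $p$. Moreover $\{x_\za,x_\zc\}>0$ on $\Omega$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-maximizers}(3), $\gamma_\zc$ consists of $q$ arcs crossing $\mathcal A_{\theta,l}$ from the near boundary to the far one. At each intersection point, take the chart which sends that point to $\gamma_0(0)$ and $\gamma_\za$ to $\gamma_0$. The holonomy of $\gamma_\zc$ is the product $M_1\cdots M_q$ of the transitions between these charts along the arcs. Replacing $t$ by $t+u$ turns it into $M_1D_u\cdots M_qD_u$. Hence
\[
\frac{\partial x_\zc}{\partial t}=\sum_{i=1}^q\tfrac12\tr(HW_i),\qquad W_i=M_{i+1}\cdots M_qM_1\cdots M_i .
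\]
The matrix $W_i$ has trace $x_\zc>0$. It is the translation of length $\LL_\zc$ along a future timelike geodesic which crosses $\gamma_0$ at the corresponding angle $\phi_p$. By \eqref{eq-diagonal}, $\frac12\tr(HW_i)=\sinh(\LL_\zc/2)\cosh\phi_p$. As $x_\zc=2\cosh(\LL_\zc/2)$, this proves the formula.

The vector fields $\{x_\za,\cdot\}$ and $\partial_t$ both annihilate $x_\za$ and $\kappa$. For $\za\wedge\zb=1$ we have
\[
\{x_\za,x_\zb\}=x_{\za+\zb}-x_{\za-\zb}=(\lambda-\lambda^{-1})(P-Q),\qquad\partial_tx_\zb=\tfrac12(P-Q).
\]
Taking $\zb=\zc_1$, so that $P>Q$, we get $\{x_\za,\cdot\}=2(\lambda-\lambda^{-1})\partial_t$. This gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By homogeneity and symmetry, we may assume that $\za,\zb,\zc$ are primitive and that $\za\wedge\zc>0$. Fix a chain from $\za$ to $\zc$ passing through $\zb$, and identify $\Def(\za,\zc)$ with $\Omega$. Lemma \ref{lem-twist}, applied to subchains, gives
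\begin{equation}\label{eq-brackets}
\{x_i,x_j\}>0\ \text{ on $\Omega$, for all }i<j.
\end{equation}
In particular $(\theta,l_0,l_d)$ is a local real-analytic diffeomorphism.

\textbf{Step 1.} \emph{The map $(\theta,l_0,l_d)$ is a bijection onto $(\R^*_+)^3$.}
Fix $\theta$ and $l_0$, and use the basis $(\zc_0,\zc_1)$. Let $I$ be the open set of those $t$ for which $g(\theta,l_0,t)\in\Def(\za,\zc)$. We must show that $l_d\colon I\to\R_+^*$ is bijective.

The set $I$ is not empty. Indeed for $m$ large, $\zc$ lies in the cone spanned by the basis $(\za,\zc_1-m\za)$. So $\Def(\za,\zc)$ contains $\Def(\za,\zc_1-m\za)$, on which $(\theta,l_0)$ takes all values by Lemma \ref{lem-basis}.

Let $t_*$ be a finite endpoint of a component of $I$. At $t_*$ we have $x_j\geq2$ and $\kappa>2$. By \eqref{eq-discriminant}, the inequalities $x_{\zc_j+\zc_{j+1}}>x_{\zc_j-\zc_{j+1}}$ are still strict. Since $t_*\notin I$, some $l_j$ must tend to $0$ as $t\to t_*$. But $l_0$ is fixed and $l_j>\theta/2$ for $0<j<d$. Hence $l_d\to0$.

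Now $\partial l_d/\partial t\geq1$ on $I$ by Lemma \ref{lem-twist}. So no component has a finite right endpoint, and, as $l_d>0$, every component has a finite left endpoint. Thus $I=(t_*,+\infty)$, and $l_d$ increases on it from $0$ to $+\infty$. This proves assertion (1).

\textbf{Step 2.} \emph{For fixed $(l_0,l_d)$ and $0<j<d$, we have $\partial l_j/\partial\theta>0$.}
By \eqref{eq-brackets} we can write
\begin{equation}\label{eq-concave}
dx_j=u_j\,dx_{j-1}+u'_j\,dx_{j+1}+\nu_j\,d\kappa ,
\end{equation}
where
\[
u_j=\frac{\{x_j,x_{j+1}\}}{\{x_{j-1},x_{j+1}\}}>0,\qquad u'_j=\frac{\{x_{j-1},x_j\}}{\{x_{j-1},x_{j+1}\}}>0 .
\]
Evaluate \eqref{eq-concave} on the field $P\partial_P+Q\partial_Q$, in the coordinates of the basis $(\zc_j,\zc_{j+1})$. It annihilates $x_j$, and $x_{j\pm1}$ are linear in $(P,Q)$. With \eqref{eq-kappa} we obtain
\[
0=u_jx_{j-1}+u'_jx_{j+1}-2\nu_jPQ\,(x_j^2-4).
\]
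Since $PQ>0$, this shows that $\nu_j>0$.

We conclude by a discrete minimum principle. Let $y_j=\partial x_j/\partial\kappa$ in the coordinates $(\kappa,x_0,x_d)$, so that $y_0=y_d=0$. Let $h_j=\{x_0,x_j\}+\{x_j,x_d\}$, which is positive for $0\leq j\leq d$. For $0<j<d$, equation \eqref{eq-concave} gives
\[
y_j>u_jy_{j-1}+u'_jy_{j+1},\qquad h_j=u_jh_{j-1}+u'_jh_{j+1}.
\]
So $y_j/h_j$ is strictly larger than a convex combination of its two neighbours. The minimum of this ratio is therefore attained only at $j=0$ and $j=d$, where it is $0$. Hence $y_j>0$ for $0<j<d$.

\textbf{Step 3.} \emph{The range of $l_j$.}
Keep $(l_0,l_d)$ fixed and let $0<j<d$. As $\theta\to+\infty$, the length $l_j>\theta/2$ tends to $+\infty$. As $\theta\to0$, every $l_i$ has a limit $l_i^0$ by Step 2, which is positive by Proposition \ref{prop-maximizers}(2). In the coordinates of $(\zc_j,\zc_{j+1})$ we then have $PQ=P'Q'\to1$, by \eqref{eq-dictionary}. Since $P+Q=x_{j+1}$ and $P>Q$, it follows that $P\to\exp(l^0_{j+1}/2)$. Likewise $P'\to\exp(l^0_{j-1}/2)$. The relation $PP'=PQ\lambda^{m_j}$ gives in the limit
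\[
l^0_{j-1}+l^0_{j+1}=m_jl^0_j .
\]
This is the recurrence satisfied by the $\zc_j$, so $\zc_j\mapsto l^0_j$ is the restriction of a linear form. Therefore $\theta\mapsto\LL_\zb$ is a diffeomorphism from $\R_+^*$ onto $(s\,l_0+s'l_d,+\infty)$. Together with assertion (1), this proves assertion (2). \qed

\subsection{Proof of Corollary \ref{cor-three}}
We may assume that both singularities are at $\zo$. After changing signs, the three classes satisfy a relation $n_1\zb_1+n_2\zb_2+n_3\zb_3=0$ with $n_i>0$. Let $l_1,l_2,l_3$ be their lengths. For each structure the future cone is salient, so exactly one class $\zb_i$ has a time-orientation different from that of the two others $\zb_j,\zb_k$. By Theorem \ref{thm-main}(2), $n_il_i>n_jl_j+n_kl_k$.

This inequality holds for at most one index $i$, which is thus the same for $g_1$ and $g_2$. After reversing their time-orientations if needed, which does not change the metrics, both structures lie in $\Def(\zb_j,\zb_k)$. They coincide by Theorem \ref{thm-main}(2). \qed

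\section{Isospectral families with several singularities}\label{sec-flexible}

We now prove Theorem \ref{thm-flexible}. The idea is to split a singularity along its $\alpha$-leaf, in a torus whose maximizers all stay away from it.

\subsection{Splitting a singularity}
Let $\theta=\sum\theta_i$, let $\za\wedge\zb=1$, and fix $0<l<\theta/2$. Let $g_0\in\Def(\za,\zb)$ be the structure with area $\theta$ and $\LL_\za=\LL_\zb=l$. It is glued from $\mathcal A_{\theta,l}$, and $\rho>r_0>1$ by the proof of Lemma \ref{lem-annulus}. Hence $\gamma_\za$ has on its left a regular collar
\[
W_\za=\{v_\za\in\R/l\Z,\ 0\leq r_\za<r_0\},
\]
with $\zo$ on its boundary. It contains the closed $\beta$-leaf $\{r_\za=1\}$, and $r_\za$ increases strictly along future causal curves in $\{r_\za>1\}$. In particular $W_\za$ contains the points of the causal past of $\zo$ which are close to $\zo$ and distinct from it. Reversing the orientation gives a similar collar $W_\zb$ on the right of $\gamma_\zb$, with the roles of $\alpha$ and $\beta$ exchanged.

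Put $s_0=1$ and $s_i=\exp(\theta_1+\dots+\theta_i)$. For small $\varepsilon>0$, consider the tuples $\br=(r_1<\dots<r_n)$ such that
\begin{equation}\label{eq-family}
|r_i-r_0|<\varepsilon,\qquad\sum_{i=1}^n(s_i-s_{i-1})(r_i-r_0)=0 .
\end{equation}
They form a non-empty open subset of an affine space of dimension $n-1$. Define $g_\br$ by replacing the gluing map \eqref{eq-gluing} with
\[
f_\br(r)=r+\sum_{i=1}^n(s_i-s_{i-1})\max(r-r_i,0).
\]
The slope of $f_\br$ is multiplied by $e^{\theta_i}$ at $r_i$, so $g_\br$ has $n$ singularities, of angles $\theta_1,\dots,\theta_n$. By \eqref{eq-family}, $f_\br=f_0$ outside $(r_0-\varepsilon,r_0+\varepsilon)$. Thus $g_\br=g_0$ outside a closed lightlike rectangle $U_\varepsilon$ around $\zo$, which shrinks to $\zo$ as $\varepsilon\to0$. The closed leaves in the classes $\za$ and $\zb$ survive, so $g_\br$ is class A.

\subsection{Proof of Theorem \ref{thm-flexible}}
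In the first three steps, we consider a sequence $\varepsilon_j\to0$ and structures $g_j$, each equal to $g_0$ or to some $g_\br$ satisfying \eqref{eq-family} for $\varepsilon_j$. We suppose that $\delta_j$ is a closed future timelike geodesic of $g_j$ which meets $U_{\varepsilon_j}$.

Fix a small lightlike rectangle $V$ around $\zo$, and a passage of $\delta_j$ through $V$ which meets $U_{\varepsilon_j}$. It consists of an incoming $g_0$-geodesic segment, an arc in $U_{\varepsilon_j}$, and an outgoing $g_0$-geodesic segment. The length of the middle arc tends to $0$, since the singular $\alpha$-leaf cuts $U_{\varepsilon_j}$ into two shrinking regular halves. After extraction, the two segments converge to causal geodesic segments $\delta^-$ and $\delta^+$ of $g_0$, respectively ending and starting at $\zo$.

\textbf{Step 1.} \emph{The segments $\delta^\pm$ are timelike.}
The field $\partial_{v_\za}$ is a Killing field on $W_\za$, so $E_\za=-g_0(\dot\delta,\partial_{v_\za})$ is constant along any geodesic $\delta$ of $W_\za$. Suppose that $E_\za<0$ on $\delta^-$, and fix a point $p\in\delta^-$ with $1<r_\za(p)<r_0$. For $j$ large, $\delta_j$ passes close to $p$ with $E_\za<0$. Follow it from there towards the past. As long as $r_\za>1$, this coordinate decreases, so the curve stays in $W_\za$ and avoids $U_{\varepsilon_j}$. It cannot reach $\{r_\za=1\}$, where $\partial_{v_\za}$ is future causal and $E_\za\geq0$. So $r_\za$ decreases strictly forever, which is absurd on a closed curve.

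Hence $E_\za\geq0$ on $\delta^-$, and likewise $E_\zb\geq0$. On the causal directions arriving at $\zo$, the form $E_\za$ is positive on $\alpha$, negative on $\beta$, and vanishes on the timelike direction $\nabla r_\za$. For $E_\zb$ the signs are exchanged. The direction of $\delta^-$ thus lies in the compact interval $J$ of timelike directions bounded by $\nabla r_\za$ and $\nabla r_\zb$.

The pull-back of $g_0$ by $-\mathrm{id}$, with time reversed, is a point of $\Def(\za,\zb)$ with the same area and lengths. By Theorem \ref{thm-main}, $g_0$ therefore has an isometry $\iota$, homotopic to $-\mathrm{id}$, which preserves the orientation and reverses time. The previous argument, with time reversed, shows that the direction of $\delta^+$ lies in $\iota(J)$.

\textbf{Step 2.} \emph{For $j$ large, $\delta_j$ is not a maximizer.}
By Step 1 and \eqref{eq-turning}, there are points $p^\pm\in\delta^\pm$ joined in $V\setminus\{\zo\}$ by a timelike geodesic which is strictly longer than the broken arc from $p^-$ to $p^+$ through $\zo$. For $j$ large, a nearby geodesic joins two points of $\delta_j$, avoids $U_{\varepsilon_j}$, and is longer than the arc of $\delta_j$ between these points. The substitution takes place in the disc $V$, so it does not change the class of $\delta_j$ in $\pi_1(\T)$.

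\textbf{Step 3.} \emph{If $\theta_1$ is large, with $l,\theta_2,\dots,\theta_n$ fixed, the sequence $\delta_j$ does not exist.}
We compute in two ways the angle $\tau_r$ of the broken geodesic $\delta^-\cup\delta^+$. For $j$ large, $\delta_j$ crosses the singular $\alpha$-leaf at a point close to $\zo$. There the two halves of $V$ are glued by an isometry of slope $s_i$, and after extraction $i$ does not depend on $j$. On the right of the broken geodesic, they are glued with slope $1$. In the limit, these two isometries differ by a boost of angle $\pm\log s_i$ centered at $\zo$. Since $\delta_j$ is unbroken, $|\tau_r|=\log s_i$. In particular
\begin{equation}\label{eq-dichotomy}
\tau_r=0\qquad\text{or}\qquad|\tau_r|\geq\theta_1 .
\end{equation}
On the other hand, $\iota$ exchanges the two sides of $\delta^-\cup\iota(\delta^-)$, so this broken geodesic has $\tau_l=\tau_r=\theta/2$. If $\psi$ is the angular width of $J$, Step 1 then gives for $\delta^-\cup\delta^+$
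\begin{equation}\label{eq-width}
|\tau_r-\theta/2|\leq\psi .
\end{equation}

It remains to estimate $\psi$. In the universal cover, fix a lift of $\zo$ and the lifts of $W_\za,W_\zb$ which contain its immediate past. Their geodesic boundaries cross at a single point $z$, at an angle $\phi>0$. The leaves $\{r_\za=1\}$ and $\{r_\zb=1\}$ have $z$ on their past side and $\zo$ on their future side, so $z$ is in the past of $\zo$. Follow a past causal curve from $\zo$ towards $z$ until it meets one of the two geodesics, and then follow that geodesic to $z$. This path stays in both collars, since a past causal curve can leave a collar only by crossing its geodesic.

Develop along this path. Then $r_\za$ and $r_\zb$ become linear forms $\langle\cdot,N_\za\rangle$ and $\langle\cdot,N_\zb\rangle$, where $N_\za,N_\zb$ are unit normals to the two geodesics at $z$. So $|\langle N_\za,N_\zb\rangle|=\cosh\phi$. At a point $X\in\dS$ we have $\nabla r_\za=N_\za-r_\za X$, and similarly for $\zb$. At $\zo$ both coordinates equal $r_0$, whence
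\[
\cosh\psi\leq\frac{\cosh\phi+r_0^2}{r_0^2-1}.
\]
Comparing the product of the entries \eqref{eq-diagonal} with \eqref{eq-dictionary} gives $\sinh\phi=\sinh(\theta/4)/\sinh^2(l/2)$. As $\theta\to+\infty$, we have $r_0\to\coth(l/2)>1$ by \eqref{eq-r0}. Thus $\psi\leq\theta/4+O(1)$, while $\theta_1=\theta-O(1)$. For $\theta_1$ large, \eqref{eq-dichotomy} and \eqref{eq-width} are incompatible.

\textbf{Step 4.} \emph{Conclusion.}
By Step 2, there is $\varepsilon>0$ such that $U_\varepsilon$ meets no maximizer of a future timelike class, whether for $g_0$ or for any $g_\br$ satisfying \eqref{eq-family}. These structures coincide outside $U_\varepsilon$, and maximizers exist by Proposition \ref{prop-maximizers}(1). So $\LL^{g_\br}=\LL^{g_0}$. For $\theta_1$ large, Step 3 allows us to choose $\varepsilon$ so that $U_\varepsilon$ meets no closed timelike geodesic at all.

Finally, a maximizer of $g_\br$ in the class $\za$ is also one for $g_0$, so it is $\gamma_\za$. An isometry from $g_\br$ to $g_{\br'}$ isotopic to the identity therefore preserves $\gamma_\za$, as well as the $\alpha$-segment through the singularities. It induces an isometry of $\mathcal R$ which fixes the near edge pointwise, and this is the identity. Hence $f_\br=f_{\br'}$ and $\br=\br'$. \qed

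\begin{remark}\label{rem-variable}
Once the maximizers of $g_0$ are known to avoid $U_\varepsilon$, the classical bump construction for stable norms \cite{Ban88} applies. Let $u\leq0$ be a non-zero, smooth, $C^2$-small function with compact support in the interior of $U_\varepsilon\setminus\{\zo\}$. The metric $e^{2u}g_0$ has one singularity, positive curvature, and smaller area than $g_0$. It has the same causal curves as $g_0$, none of them is longer, and the maximizers of $g_0$ keep their lengths. Its timelike marked length spectrum is therefore that of $g_0$.
\end{remark}

\end{document}
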